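\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
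\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\htt}{ht}

\title{Counting sextic fields with Galois group $C_3^2\rtimes C_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sextic fields with Galois group $C_3^2\rtimes C_4$, the transitive group 6T10. We prove the twisted Malle conjecture for these fields over $\Q$: for every quadratic field $F$ that can occur as a subfield, the number of such fields containing $F$ with discriminant at most $X$ is asymptotic to $c_FX^{1/2}\log X$. When $F$ varies, we obtain the lower bound predicted by Malle and the upper bound $X^{2/3+\eps}$.

The main step is to show that the $3$-torsion of the class group has bounded average over the cyclic quartic fields containing $F$. A syzygy among invariants of the Heisenberg group of order $27$ attaches to each unramified extension a point on a conic over $\Q(\sqrt{-3})$. We count these points with a gap principle and an upper bound sieve.
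\end{abstract}

\maketitle

\section{Introduction}

After tabulating what is known about counting sextic fields, Alberts, Lemke Oliver, Wang and Wood \cite{ALOWW} record that
\begin{quote}
Among the concentrated groups of degree 6, there are now only three groups for which Conjecture 1 is not yet known.
\end{quote}
Their Conjecture 1 asks for an asymptotic count of the fields with a given Galois group. A group is concentrated if its elements of minimal index generate a proper subgroup. This paper concerns one of the three groups, namely
$$G=\langle(1\,2\,3),\,(1\,4\,2\,5)(3\,6)\rangle\cong C_3^2\rtimes C_4 .$$

Let $\cN(X)$ be the number of isomorphism classes of sextic fields with Galois group $G$ and discriminant at most $X$. Such a field has a unique quadratic subfield $F$, and its normal closure contains a unique cyclic quartic field $K\supset F$. Let $\cN_F(X)$ count the fields with a given $F$.

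\begin{defn}
For a quadratic field $F$, let $\cK_F$ be the set of cyclic quartic fields containing $F$. We call $F$ \textbf{admissible} if $\cK_F\neq\emptyset$, or equivalently if its discriminant $d_F$ is a sum of two squares.
\end{defn}

The minimal index in $G$ is $2$. It is attained by the $3$-cycles and by the involutions, and these two classes generate the subgroup $C_3^2\rtimes C_2$ that fixes $F$. Malle's conjecture and its twisted form therefore read as follows.

\begin{conjecture}\label{conj}
\begin{enumerate}
\item[(a)] \textup{(Malle \cite{Malle})} There is $c>0$ with $\cN(X)\sim cX^{1/2}\log X$.
\item[(b)] \textup{(Alberts \cite[Conjecture 3.10]{Alberts}; see also \cite[Conjecture 2]{ALOWW})} For each admissible $F$ there is $c_F>0$ with $\cN_F(X)\sim c_FX^{1/2}\log X$.
\end{enumerate}
\end{conjecture}

In the twisted conjecture one prescribes the fixed field of a normal subgroup. Alberts and O'Dorney \cite{AO} proved it when this subgroup is abelian, and \cite{ALOWW} also treats $S_3^m$ inside a wreath product. For recent progress on other small groups, see Koymans, Lemke Oliver, Sofos and Thorne \cite{KLOST} and Yuan \cite{Yuan}. For $G$, the abelian case amounts to fixing $K$, and Cohen and Morra \cite{CM} showed that each $K$ contributes a constant times $X^{1/2}$. The difficulty lies in summing over $K$. There are already $\asymp X^{1/2}$ relevant fields in $\cK_F$, and each carries an error term governed by $3$-torsion in a class group. We prove part (b).

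\begin{thm}\label{thm:main}
Let $F$ be admissible. There is $c_F>0$ such that, for every $\eps>0$,
$$\cN_F(X)=c_FX^{1/2}\log X+O_{F,\eps}\big(X^{1/2}(\log X)^{\eps}\big).$$
\end{thm}

\begin{thm}\label{thm:all}
For large $X$ we have $X^{1/2}\log X\ll\cN(X)\ll_\eps X^{2/3+\eps}$.
\end{thm}

\begin{remark}
We do not prove Conjecture \ref{conj}(a). Our estimates are not uniform enough in $F$ to sum Theorem \ref{thm:main} over all $F$; see Remark \ref{rem:gap}.
\end{remark}

The arithmetic input is a sharp bound for class groups. Write $f(K)$ for the conductor of $K\in\cK_F$. There are $\asymp_FN$ fields in $\cK_F$ with $f(K)\le N$. Let $\cE(K)$ be the set of Galois fields $E\supset K$ with $\Gal(E/\Q)\cong G$ such that $E/K$ is unramified away from $3$. Class field theory gives
$$\#\Cl(K)[3]\le\#\Cl(F)[3]\cdot(1+8\,\#\cE(K)).$$

\begin{thm}\label{thm:torsion}
Let $F$ be admissible. Then
$$\sum_{K\in\cK_F,\ f(K)\le N}\#\cE(K)\ll_FN .$$
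In particular, $\#\Cl(K)[3]$ has bounded average over $\cK_F$, ordered by conductor or by discriminant.
\end{thm}

Boundedness of this average is predicted by the heuristics of Cohen and Martinet \cite{CMa}; we do not determine its value. The families $\cK_F$ are those used by Bartel and Lenstra \cite{BL} in their examination of these heuristics, and each has positive density among cyclic quartic fields ordered by discriminant. Averages of torsion were determined by Davenport and Heilbronn \cite{DH} and Datskovsky and Wright \cite{DW} for $3$-torsion in quadratic extensions, and by Bhargava \cite{Bh} for $2$-torsion in cubic fields. Lemke Oliver, Wang and Wood \cite{LOWW} treated $3$-torsion for $2$-groups containing a transposition, which excludes $C_4$. The fields in Theorem \ref{thm:torsion} lie among $\asymp N^2$ quadratic extensions of $F$, so \cite{DW} bounds our sum only by $O(N^2)$. The torsion bounds of Ellenberg and Venkatesh \cite{EV} and Frei and Widmer \cite{FW} save a power over the trivial bound, but do not reach $N^{1+\eps}$.

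Our tool is a syzygy. We lift $\Gal(E/\Q)$ to a three-dimensional unitary representation over $k=\Q(\sqrt{-3})$, and take a shortest vector in the associated lattice. This vector and its conjugate are a point and a line in the plane. Their joint invariants under the Heisenberg group satisfy a relation
$$z^2=R_q(t),$$
where $R_q$ is a binary quadratic form in $t$ whose coefficients are cubic in $q$. The vector $t$ can take about $N^2$ values, but $q$ can take only $O(N)$. For each $q$ the relation is a conic over $k$, and we show that on average it has $O(1)$ relevant points.

Parameterizing arithmetic objects by a syzygy goes back to Mordell \cite{Mordell}, and Woo \cite{Woo} used his syzygy to reduce a point count to divisor-type sums over quartic forms. Short vectors were used to bound torsion by points on curves in \cite{BSTTTZ}. Our gap principle is an adelic version of Heath-Brown's bound for conics of large determinant \cite{HB}, and the sieve argument is that of Erd\H{o}s \cite{Erdos} and Shiu \cite{Shiu}.

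The syzygy is described in \S\ref{sec:syz}. We prove Theorem \ref{thm:torsion} in \S\ref{sec:conics}, Theorem \ref{thm:main} in \S\ref{sec:asymp}, and Theorem \ref{thm:all} in \S\ref{sec:vary}.

\section{A syzygy for the Heisenberg group}\label{sec:syz}

We first state the invariant theory that we need, and then use it to pass from fields to points on conics. For background on the Hesse pencil, see \cite{AD}.

\subsection{Invariants of a point and a line}\label{subsec:inv}

Let $\omega=e^{2\pi i/3}$, so that $k=\Q(\omega)$. Let $H\subset\mathrm{SL}_3(k)$ be the group of order $27$ generated by $\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic shift. The unitary matrix
$$g=\frac1{\sqrt{-3}}\,(\omega^{ij})_{0\le i,j\le2}$$
has order $4$ and eigenvalues $1,\pm\sqrt{-1}$, and it normalizes $H$. The quotient of $\widetilde G=H\rtimes\langle g\rangle$ by its center, which has order $3$, is $G$. We let $\widetilde G$ act on $x=(x_0,x_1,x_2)$ by these matrices and on $y=(y_0,y_1,y_2)$ by their complex conjugates.

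Put $p_i=x_iy_i$. With sums over the cyclic permutations $(i,j,l)$ of $(0,1,2)$, define
\begin{gather*}
T=x_0x_1x_2,\qquad U=\sum x_i^3,\\
A=\sum y_i^2x_jx_l,\qquad B=\sum x_i^2y_jy_l,\qquad C=\sum(p_i^2-2p_jp_l),\\
z=\sum y_i^2x_jx_l\big((p_j-p_l)(U-3x_i^3)-p_i(x_j^3-x_l^3)\big).
\end{gather*}
We write $q=(A,B,C)$ and $t=(T,U)$. A tilde denotes the exchange of $x$ and $y$, so $\tilde q=(B,A,C)$. Set
$$D_1=B^2+AC,\qquad D_2=A^2+BC,\qquad D=D_1D_2,\qquad\Delta=D_1D_2^2,$$
and let $R_q(t)=r_0U^2+2r_1TU+r_2T^2$, where
$$r_0=A^2C,\qquad r_1=2A^2B-2B^2C-AC^2,\qquad r_2=C^3-4A^3-16B^3-12ABC.$$
The four triangles in the Hesse pencil are $T_\infty=T$ and $T_\ell=U-3\omega^\ell T$ for $\ell=0,1,2$. Let $\Psi=\prod_\ell T_\ell$. Let $c_\infty=(0,1)$ and $c_\ell=(1,3\omega^\ell)$, so that $T_\ell(c_\ell)=0$.

\begin{lemma}\label{lem:syz}
We have
$$z^2=R_q(t),\qquad r_1^2-r_0r_2=4\Delta .$$
In characteristic other than $2$ and $3$, the form $R_q$ is zero only for $q=0$. The group $H$ fixes $q$, $t$ and $z$. The matrix $g$ fixes $z$ and acts by
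$$gq=\tfrac13(-A+2B+C,\ 2A-B+C,\ 4A+4B-C),\qquad gt=(\sqrt{-3})^{-3}(U-3T,\ 3U+18T).$$
These substitutions preserve $D_1$, $D_2$, $\Psi$, $R_q(t)$ and the determinant $t\wedge t'$. They permute the lines $T_\ell=0$ as $(\infty\,0)(1\,2)$.
\end{lemma}

\begin{example}
For $x=(1,1,2)$ and $y=(1,2,-1)$ we get $q=(11,5,17)$, $t=(2,10)$ and $z=-196$. Both sides of the syzygy equal $38416$.
\end{example}

The involution $g^2$ fixes $(0,1,-1)$ and negates the plane $x_1=x_2$. It fixes $q$ and $z$ and negates $t$. We substitute
\begin{equation}\label{eq:subst}
x=(\sqrt\nu\,u_1,\ a+\sqrt\nu\,u_2,\ -a+\sqrt\nu\,u_2),\qquad y=(\sqrt\nu\,\tilde u_1,\ \tilde a+\sqrt\nu\,\tilde u_2,\ -\tilde a+\sqrt\nu\,\tilde u_2).
\end{equation}
Then $q/\nu$, $t/\sqrt\nu$ and $z/\nu^2$ are integer polynomials in seven variables. We call them the \textbf{normalized invariants} and keep the same letters for them. They still satisfy the syzygy. Explicitly, $B=\tilde A$ and
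\begin{equation}\label{eq:norm}
\begin{gathered}
T=u_1(\nu u_2^2-a^2),\qquad U=6a^2u_2+\nu(u_1^3+2u_2^3),\\
A=\tilde u_1^2(\nu u_2^2-a^2)+A_1u_1,\qquad A_1=2\tilde a^2u_2-4a\tilde a\tilde u_2+2\nu u_2\tilde u_2^2,\\
C=4(a\tilde u_2+\tilde au_2)^2-4u_1\tilde u_1(a\tilde a+\nu u_2\tilde u_2)+\nu u_1^2\tilde u_1^2 .
\end{gathered}
\end{equation}
A point with coordinates in a valuation ring is \textbf{primitive} if neither $(a,u_1,u_2)$ nor $(\tilde a,\tilde u_1,\tilde u_2)$ reduces to zero.

\begin{lemma}\label{lem:irr}
The normalized polynomial $D_1$ is absolutely irreducible, and it is nonzero modulo every prime.
\end{lemma}

\begin{lemma}\label{lem:base}
Consider a primitive point over a valuation ring that contains $\omega$ and $1/6$. Suppose that $q\equiv0$ modulo the maximal ideal. Then $T_\ell(t)\equiv\overline{T}_\ell(\tilde t)\equiv0$ for some $\ell$, where the bar conjugates the coefficients. If moreover $t\not\equiv0$, then $|T_\ell(t)|\le\max(|A|,|B|,|C|)$.
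\end{lemma}

These lemmas are proved in \S\ref{subsec:proofs}.

\subsection{From fields to points on conics}

Write $\Gamma_\Q$ and $\Gamma_k$ for the absolute Galois groups. Let $d$ be the product of the primes $p\ge5$ that ramify in $F$. Each $K\in\cK_F$ is cut out by two characters $\psi:\Gamma_\Q\to\langle g\rangle$. We factor $\psi=\psi_0\chi_n$, where $\psi_0$ is unramified outside $6d$, the integer $n\equiv1\bmod4$ is squarefree and prime to $6d$, and $\chi_n$ is the character of $\Q(\sqrt n)$ with values in $\langle g^2\rangle$. There are $O_\eps(d^\eps)$ choices of $\psi_0$ for each $d$. Also $d_F\asymp d$ and $f(K)=f(\psi_0)|n|\asymp d|n|$.

Fix $\psi_0$. Let $\cQ$ be the set of $q\in\Zb^3$ such that $\sigma q=\psi_0(\sigma)^{-1}q$ for $\sigma\in\Gamma_k$ and $\sigma q=\psi_0(\sigma)^{-1}\tilde q$ for $\sigma\notin\Gamma_k$. Let
$$W=\{t\in\Qb^2:\ \sigma t=\psi_0(\sigma)^{-1}t\text{ for }\sigma\in\Gamma_k\}.$$
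By Galois descent, $\cQ$ is a $\Z$-lattice of rank $3$ and $W$ is a $k$-space of dimension $2$. For $q\in\cQ$, the form $R_q$ is $k$-valued on $W$, and $D_1(q)$, $D_2(q)$ are conjugate elements of $\Z[\omega]$. We claim that
\begin{equation}\label{eq:aniso}
D(q)\ge1\qquad\text{for }0\ne q\in\cQ .
\end{equation}
Indeed, the common zeros of $D_1$ and $D_2$ in $\bP^2$ are $(0:0:1)$ and the three points $(\omega^j:\omega^{-j}:-1)$. These are defined over $k$, and none is fixed by $g$. Since $F\ne k$, we have $\psi_0(\Gamma_k)=\langle g\rangle$, so none comes from $\cQ$.

Let $\cO_p$ be the ring of integers in the completed maximal unramified extension of $\Q_p$. We write $\|\cdot\|$ for the maximum of the absolute values of the coordinates.

\begin{prop}\label{prop:param}
Let $K$ correspond to $\psi_0\chi_n$. To each $E\in\cE(K)$ one can attach $x,y\in\Zb^3$ with $\|x\|\asymp\|y\|\ll(d|n|)^{1/3}$ such that
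$$q=q(x,y)/n,\qquad t=t(x)/\sqrt n,\qquad z=z(x,y)/n^2$$
have the following properties.
\begin{enumerate}
\item[(i)] They are integral, with $0\ne q\in\cQ$, $0\neq t\in W$, $z\in k$ and $z^2=R_q(t)$. For $\sigma\notin\Gamma_k$ we have $\sigma z=\tilde z$ and $\sigma t=\psi_0(\sigma)^{-1}\tilde t$, where $g$ acts on $\tilde t$ by the conjugate matrix.
\item[(ii)] At a prime of $\Zb$ above $p\nmid6d$, they and their tildes are the normalized invariants of a primitive point of $\cO_p^7$.
\item[(iii)] At a prime above $p\mid6d$, the norms of $x$ and $y$ are $\gg_p1$. At a prime above $p\mid d$, we have $q\equiv0$.
\item[(iv)] Given $\psi_0$, $[q]\in\bP^2$ and $[t]\in\bP^1$, there are $O(1)$ possibilities for $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a surjection $\Gamma_\Q\to G$ that cuts out $E$ and induces $\psi$. The obstruction to lifting it to $\widetilde G$ lies in $H^2(\Q,\Z/3\Z)$. This group satisfies the Hasse principle, since it embeds in the Brauer group of $k$. Its local counterparts at $3$ and $\infty$ vanish.

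At $p\ne3$ the image of inertia in $G$ is a $2$-group. If it is trivial, we lift Frobenius. Otherwise the decomposition group normalizes it, and so lies in a conjugate of $\langle g\rangle$, which lifts to $\widetilde G$. Hence there is a global lift $\rho$. After twisting by a cubic Dirichlet character, $\rho$ agrees with these local lifts on inertia at every $p\ne3$.

Choose a $\widetilde G$-stable $\Z[\omega]$-lattice $V\subset\Z[\omega]^3$ of $3$-power index, and put
$$\Lambda=\{\xi\in V\otimes_\Z\Zb:\ \sigma\xi=\rho(\sigma)^{-1}\xi\text{ for }\sigma\in\Gamma_\Q\}.$$
Here $\sigma$ acts on the second factor. This is a free $\Z[\omega]$-module of rank $3$. The two embeddings of $k$ send $\xi$ to a pair $(x,y)\in\Zb^3\times\Zb^3$, and complex conjugation shows that $\|x\|\asymp\|y\|$.

For $p\ge5$, the module $\Lambda\otimes\cO_p$ consists of the integral vectors that transform correctly under inertia. In an eigenbasis for inertia, the coordinates of $x$, and likewise those of $y$, have least valuations
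$$(0,0,0)\ \text{ if }p\nmid dn,\qquad(0,\tfrac12,\tfrac12)\ \text{ if }p\mid n,\qquad(0,\tfrac14,\tfrac34)\ \text{ if }p\mid d.$$
At $2$ and $3$ there are finitely many local possibilities for $\rho$. So $\Lambda$ has covolume $\asymp(dn)^2$. Let $\xi$ be a shortest nonzero vector. Minkowski's theorem in rank $6$ gives the stated bound, and $\xi$ belongs to a $\Z[\omega]$-basis of $\Lambda$.

If $p\mid n$, the inertia involution is conjugate to $g^2$ by an element of $H$, and such an element changes no invariant. So for every $p\nmid6d$ we may take \eqref{eq:subst}, with $\nu=n$, as coordinates on $\Lambda\otimes\cO_p$. This gives (ii) and integrality. For $p\mid6d$, the $3\times3$ matrices formed from the $x$-parts and the $y$-parts of a basis have determinants of bounded valuation. This gives the first claim of (iii). If $p\mid d$, then $x$ and $y$ reduce, up to $H$, to multiples of $(0,1,-1)$, where $q$ vanishes. The Galois properties in (i) follow from Lemma \ref{lem:syz}.

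Next we show that $\Psi(t)\ne0$. If $T_\ell(t)=0$, the action of $\Gamma_k$ shows that a second form $T_{\ell'}$ vanishes at $t$, so $t=0$. Then $[x]$ is a base point of the Hesse pencil, and so is defined over $k$. It is therefore fixed by $\rho(\Gamma_k)$. But $\Gamma_k$ surjects onto $G$, because $F$ is the only quadratic subfield of $E$, and $G$ has no fixed point in $\bP^2$. So $\Psi(t)\neq0$, and Lemma \ref{lem:base}, applied over a field, gives $q\ne0$.

Finally, $[t]$ determines $[\tilde t]$ by (i), so $([x],[y])$ lies on a known product of two plane cubics. By Lemma \ref{lem:base}, the sections $A,B,C$ of the ample bundle $\cO(2,2)$ have no common zero on this product. They define a finite map to $\bP^2$ of degree $72$. So there are at most $72$ choices for $[x]$. Every nontrivial normal subgroup of $G$ contains $C_3^2$, which has no fixed point in $\bP^2$. Hence $G$ acts faithfully on the orbit of $[x]$, and $Ek$ is the normal closure of $k([x])$ over $k$. This proves (iv).
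\end{proof}

\subsection{Proofs of the lemmas from \S\ref{subsec:inv}}\label{subsec:proofs}

The polar conics of $x$ with respect to the Hesse pencil have matrices
$$M=\begin{pmatrix}\alpha x_0&\beta x_2&\beta x_1\\ \beta x_2&\alpha x_1&\beta x_0\\ \beta x_1&\beta x_0&\alpha x_2\end{pmatrix},\qquad
\begin{aligned}\det M&=T(\alpha^3+2\beta^3)-U\alpha\beta^2,\\ y^{\mathsf T}\mathrm{adj}(M)\,y&=A\alpha^2-2B\alpha\beta-C\beta^2.\end{aligned}$$

\begin{proof}[Proof of Lemma \ref{lem:syz}]
All of the identities can be checked by expansion. Here is the reason for the first. The resultant of the two binary forms above is $-R_q(t)$. At each root of $\det M$ the adjugate has rank one, so the quadratic form takes a value that is the square of a linear form in $y$. Thus $R_q(t)$ is the square of a cubic form in $y$, and this cubic form is $\pm z$.

If $R_q=0$, then $r_0=0$ gives $A=0$ or $C=0$. In either case $r_1=r_2=0$ forces $q=0$.
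\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:irr}]
We first consider $D_1(x,y)$ before normalization. The form $y^{\mathsf T}\mathrm{adj}(M)y$ is the determinant of the restriction of $M$ to the line $y\cdot P=0$. So its discriminant $4D_1$ vanishes exactly when this line contains a point $P$ with
$$\sum x_iP_i^2=\sum x_iP_jP_l=0 .$$
For all but finitely many $P$, these equations determine $[x]$. For the remaining $P$ they determine a line. So the variety of triples $([x],[y],P)$ has a single component of dimension $3$, and $D_1$ is a power of an irreducible polynomial. On $x_0=0$ we have $D_1=y_0^2(x_1^3+x_2^3)(x_1y_2^2+x_2y_1^2)$, so the power is the first.

After inverting $\sqrt\nu$, the substitution \eqref{eq:subst} is a change of variables. So the normalized $D_1$ is an irreducible polynomial times a power of $\nu$. At $\nu=\tilde u_1=\tilde u_2=0$ and $a=\tilde a=1$ it equals $u_1^4+8u_1u_2^3$. Both claims follow.
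\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:base}]
We may enlarge the ring so that its fraction field is algebraically closed. For the first claim we work in the residue field.

Suppose that $\nu\ne0$, so that we may use the original coordinates. If $x_0=0\ne x_1x_2$, then $A=0$ gives $y_0=0$. If $x_0=x_1=0$, then $B=0$ gives $y_0y_1=0$. By symmetry, if any coordinate vanishes then $x_i=y_i=0$ for some $i$, and we take $\ell=\infty$.

If no coordinate vanishes, then $C=0$ lets us write $p_i=s_i^2$ with $\sum s_i=0$. Put $m_i=x_i^3/p_i$. Then $B=0$ and $A=0$ say that $\sum m_i=0$ and $\sum s_i^2/m_i=0$. The last sum equals $-(s_0m_1-s_1m_0)^2/(m_0m_1m_2)$, so $(m_i)$ is proportional to $(s_i)$. Up to scalars, $x_i=\omega^{e_i}s_i$ and $y_i=\omega^{-e_i}s_i$. The claim follows from $\sum s_i^3=3s_0s_1s_2$.

Suppose that $\nu=0$. If $a=\tilde a=0$, then $t=\tilde t=0$. If $a=0\ne\tilde a$, then $B=C=0$ gives $u_1=u_2=0$, which is excluded; the opposite case is symmetric. So we may scale to $a=\tilde a=1$. Then $t=(-u_1,6u_2)$, and the equations become
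$$\tilde u_1^2=2u_1(u_2-2\tilde u_2),\qquad u_1^2=2\tilde u_1(\tilde u_2-2u_2),\qquad(u_2+\tilde u_2)^2=u_1\tilde u_1 .$$
Either $u_1=\tilde u_1=0$ and $\tilde u_2=-u_2$, or else $\tilde u_1=\zeta u_1$ and $u_2=\tilde u_2=-\zeta^2u_1/2$ with $\zeta^3=1$. The claim holds in both cases.

For the second claim, note that $g$ and $\mathrm{diag}(\omega,1,1)$ commute with $g^2$, act linearly on $q$, and together permute the four triangles transitively. So we may assume that $\ell=\infty$. Then $U$ is a unit. By the analysis above we may assume that $u_1\equiv\tilde u_1\equiv0$, after a cyclic shift if $\nu$ is a unit.

Now $A_1$ and $\tilde A_1$ are units. If $\nu$ is a unit, then $C\equiv0$ makes $(y_1,y_2)$ proportional to $(x_2,x_1)$ in the residue field, and both reduce to nonzero multiples of $x_1^3+x_2^3$. If $\nu\equiv0$ and $a=\tilde a=1$, they reduce to $\pm6u_2$. So \eqref{eq:norm} gives $\max(|A|,|B|)=\max(|u_1|,|\tilde u_1|)\ge|T|$.
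\end{proof}

\section{Counting points on the conics}\label{sec:conics}

In this section we prove Theorem \ref{thm:torsion}. We fix $\psi_0$. Except in Lemma \ref{lem:cells}, implied constants may depend on it.

\subsection{Notation}
\begin{itemize}
\item For a place $v$ of $k$, we normalize $|\cdot|_v$ so that the product formula holds, and fix an extension to $\Qb$. Thus $|\cdot|_\infty$ is the square of the usual modulus, and $\prod_{v\mid p}|p|_v=p^{-2}$.
\item For $0\ne q\in\cQ$, a \textbf{solution} is a pair $w=(t,z)\in W\times k$ with $z^2=R_q(t)$. We put $b(w,w')=zz'-R_q(t,t')\in k$, where $R_q(\cdot,\cdot)$ is the symmetric bilinear form with $R_q(t,t)=R_q(t)$.
\item A set of solutions is a \textbf{$\beta$-cell at $v$} if $|b(w,w')|_v\le\beta|\Delta(q)|_v$ for all $w,w'$ in it.
\item $\Phi(q)=\prod_\ell R_q(c_\ell)R_{\tilde q}(c_\ell)$. By Lemma \ref{lem:syz}, this form is $\Z$-valued on $\cQ$.
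\end{itemize}

The map $[q]\mapsto[R_q]$ is a finite morphism $\bP^2\to\bP^2$. If $q\in\cQ$ and $\Phi(q)=0$, the Galois action shows that $R_q$ vanishes at two of the $c_\ell$, which determines $[R_q]$. So \emph{only finitely many primitive $q\in\cQ$ have $\Phi(q)=0$}. Likewise $[R_q]$ is determined if $R_q$ has a double root at some $c_\ell$. So \emph{the forms $\Phi$ and $D$ are coprime}.

\subsection{A gap principle}

Suppose that a set of solutions is a $\beta_v$-cell at every $v$, with $\prod_v\beta_v<1$. Then $b$ vanishes on it by the product formula. The conic is smooth by \eqref{eq:aniso}, so all the solutions in the set are proportional. It remains to count cells.

\begin{lemma}\label{lem:cells}
Let $v$ lie above $p$, where we take $p=2$ in the formulas if $v=\infty$. Put
$$\lambda=\|q\|_v,\qquad\theta=|\Delta|_v^{1/2}\lambda^{-3},\qquad\phi=\min_\ell|R_q(c_\ell)|_v\,\lambda^{-3}.$$
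Let $\cW$ be a finite set of solutions with $\|t\|_v\le\tau_0$ and $\|t\|_v\min_\ell|T_\ell(t)|_v\le\gamma\tau_0^2$. Let $\beta\in|\Qb^\times|_v$, and put
$$\Xi=\tau_0\lambda^{-3/2}\beta^{-1/2},\qquad L=1+\log_p^+\Xi+\log_p^+(1/\theta).$$
Then $\cW$ is a union of $O(L^2(1+\Xi'))$ $\beta$-cells at $v$, where
$$\Xi'=\Xi\,\min\{1,\gamma/\max(\theta,\phi)\}^{1/2}.$$
The implied constant depends at most on $v$, and it is absolute if $\Xi\le1$. If $v\nmid6d\infty$ and $\beta^{1/2}\in|k^\times|_v$, then it is absolute, and $\Xi'$ may be rounded down to an element of $|k^\times|_v$.
\end{lemma}

\begin{proof}
After multiplying all solutions by one scalar, we may assume that $\beta=1$. We drop the subscript $v$. Let $c>0$ be a small absolute constant if $v\mid6\infty$, and let $c=1$ otherwise. In the latter case the implied constants in the inequalities below can be taken to be $1$.

By Lemma \ref{lem:syz} we may write $R_q=\mu l_1l_2$, where $l_1,l_2$ are linear forms of norm $1$, with $|\mu|\asymp\lambda^3$ and $|l_1\wedge l_2|\asymp\theta$. Sort the solutions by the values of
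$$\sigma=\max(|z|,c|\Delta|^{1/2})\qquad\text{and}\qquad\tau=\max(\|t\|,\lambda^{3/2}),$$
dyadically if $v=\infty$. Sort them also by whether each maximum is attained by its second entry, by which $|l_i(t)|$ is smaller, and by which $|T_\ell(t)|$ is smallest. This gives $O(L^2)$ classes. Fix one of them, with $|l_1(t)|\le|l_2(t)|$ say, and let $\Omega$ be the maximum of $|t\wedge t'|$ on it.

For any linear form $l$ of norm $1$ we have $|t\wedge t'|\ll\tau\max(|l(t)|,|l(t')|)$. Since $|l_1(t)|\ll\sigma\lambda^{-3/2}$, we get $\Omega\ll\sigma$ if $\tau=\lambda^{3/2}$. Otherwise $\|t\|\asymp\tau$, and we also have $|l_2(t)|\gg\theta\tau$. Using $l_1$ twice and then $T_\ell$, we obtain
\begin{equation}\label{eq:three}
\Omega/\sigma\ll\min\big(\tau\lambda^{-3/2},\ \sigma|\Delta|^{-1/2},\ \gamma\tau_0^2/\sigma\big).
\end{equation}
The first entry is $O(\Xi)$. The geometric mean of the other two is $\Xi(\gamma/\theta)^{1/2}$. If $\tau^2\phi\ll\gamma\tau_0^2$, the first entry is $O(\Xi(\gamma/\phi)^{1/2})$. Otherwise $|T_\ell(t)|$ is small compared with $\tau\phi$, so $\sigma^2\gg|R_q(t)|\gg\lambda^3\phi\tau^2$. The third entry is then $O(\Xi\gamma^{1/2})$. As $\phi\ll1$, we conclude that $\Omega/\sigma\ll\Xi'$.

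Take a pair attaining $\Omega$ as a basis. Every $t$ in the class has coordinates in $k$ of absolute value at most $1$. Sorting by the ratio of the smaller coordinate to the larger, we cut the class into $O(1+\Omega/\sigma)$ parts on which
\begin{equation}\label{eq:small}
|t\wedge t'|\le c^2\sigma .
\end{equation}
For $v\nmid6\infty$, no cutting is needed if $\Xi\le1$, nor, by \eqref{eq:three}, if $\sigma=|\Delta|^{1/2}$. In the other classes $\Omega/\sigma$ lies in $|k^\times|_v\cup\{0\}$ when $\beta^{1/2}\in|k^\times|_v$. This gives the claims about constants and rounding.

It remains to split each part into two cells. If $|z|\le c|\Delta|^{1/2}$ on the part, it is already a cell, because $R_q(t,t')^2=z^2z'^2+4\Delta(t\wedge t')^2$. Otherwise fix $(t_0,z_0)$ in it, and put $P_\pm=z_0z\pm R_q(t_0,t)$. Then
\begin{gather*}
P_++P_-=2z_0z,\qquad P_+P_-=-4\Delta(t_0\wedge t)^2,\\
z_0^2\,b(w,w')=\tfrac12(P_+P'_-+P'_+P_-)+4\Delta(t_0\wedge t)(t_0\wedge t').
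\end{gather*}
By \eqref{eq:small}, one of $|P_\pm|$ is $\asymp\sigma^2$ and the other is $O(c^4|\Delta|)$. If the same one is small for $w$ and $w'$, then $|b(w,w')|\ll c^4|\Delta|$.
\end{proof}

\subsection{The local contributions}

Restrict to $N\le|n|<2N$. Let $\cW(q)$ be the set of solutions supplied by Proposition \ref{prop:param} with a given $q$. For some $Q\asymp N^{1/3}$ they satisfy $\|q\|\le Q$ and $\|t\|\le Q^{3/2}$. Let $w_p(q)$ be the least number of subsets covering $\cW(q)$ that are $1$-cells at all places above $p$. Let $w_\infty(q)$ be the least number of $\frac12$-cells at $\infty$ covering it. The gap principle and Proposition \ref{prop:param}(iv) give
\begin{equation}\label{eq:master}
\sum_{N\le|n|<2N}\#\cE(K)\ll\sum_{0\ne q\in\cQ,\ \|q\|\le Q}w_\infty(q)\prod_pw_p(q).
\end{equation}
Since $b$ is integral, $w_p(q)\le1$ if $p\nmid D(q)$. Write $q=rq_0$ with $r\ge1$ and $q_0$ primitive, and put
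$$m=\gcd(\Phi(q_0),D(q_0)),\qquad e=\ord_pr,\qquad j=\ord_pD(q_0),\qquad\mu=\ord_pm.$$

\begin{lemma}\label{lem:general}
There is $\delta\in(0,1)$ such that, with $e'=\max(\min(e,2),\delta e)$,
$$w_p(q)\ll(1+e+j)^4\,p^{3e}\min(1,p^{\mu-e'}).$$
For small $\eta>0$ and $\eta'=2\eta/\delta$, we have
$$w_\infty(q)\ll_\eta(Q/\|q\|)^{3-\eta}\big(\|q\|^4/D(q)\big)^{\eta'}.$$
\end{lemma}

\begin{proof}
Let $s$ be one of $a,u_1,u_2$, and let $s'$ be one of $\tilde a,\tilde u_1,\tilde u_2$. By Lemma \ref{lem:base} and the Nullstellensatz, a power of $ss'\Psi$ lies in the ideal $(A,B,C)$ over $\Z[1/6]$. For $v\nmid6d\infty$, we evaluate this relation at the point of Proposition \ref{prop:param}(ii). At the other places we take $\nu=1$ and evaluate it at $x$ and $y$ scaled to norm $1$. Using Proposition \ref{prop:param}(iii) and homogeneity, we find $\delta>0$ with
$$|\Psi(t)|_v\ll\|q\|_v^{4\delta}\quad(v\text{ finite}),\qquad|\Psi(t)|\ll Q^6(\|q\|/Q)^{4\delta}.$$

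At finite $v$ we apply Lemma \ref{lem:cells} with $\tau_0=1$ and $\lambda\asymp|p|_v^e$. The bound above allows $\gamma\ll|p|_v^{\delta e}$. If $p\nmid6d$ and $e\ge1$, then Lemma \ref{lem:base} shows that either $t\equiv0\bmod p$ or some $T_\ell(t)\equiv0\bmod p^e$. So we may take $\gamma\ll|p|_v^{e'}$. Also $\theta\gg|D(q_0)|_v$ and $\phi\gg|\Phi(q_0)|_v$, so $\max(\theta,\phi)\gg|p|_v^\mu$. Multiplying over $v\mid p$ gives the first bound.

At infinity we have $\Xi\asymp(Q/\|q\|)^3$, $\gamma\ll(\|q\|/Q)^{2\delta}$ and $\theta=(D(q)/\|q\|^4)^{3/2}$. The second bound follows from $\min(1,\gamma/\theta)^{1/2}\le(\gamma/\theta)^{\eta/\delta}$, which leaves room to absorb $L^2$.
\end{proof}

An unspecified constant at each prime would cost a power of $\log N$. There are two situations in which we need the exact constant. In the first, the conic degenerates at both primes above $p$, and we show that the component containing a solution at one prime determines the component at the other.

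\begin{lemma}\label{lem:simple}
Suppose that $p\nmid6d\,\Phi(q)$ and $p\,\|\,D(q)$. Then $w_p(q)\le1+\epsilon_p(q)$, where $\epsilon_p(q)=\pm1$ depends only on $q\bmod p$ and satisfies $\epsilon_p(sq)=\big(\frac sp\big)\epsilon_p(q)$ for $p\nmid s$.
\end{lemma}

\begin{proof}
Since $D$ is the norm of $D_1$, we have $p=\fp\bar\fp$ with $\ord_\fp D_1=1$ and $\ord_\fp D_2=0$. So $\ord_\fp\Delta=1$ and $\ord_{\bar\fp}\Delta=2$. On the integral points of $W$, the form $R_q$ has rank one modulo $\fp$. Put $\epsilon_p(q)=1$ if its nonzero values are squares, and $\epsilon_p(q)=-1$ otherwise. The scaling rule holds because $R_q$ is cubic in $q$. If $\epsilon_p(q)=-1$, the conic has no point over $k_\fp$, and $\cW(q)$ is empty.

It remains to show that $w_p(q)\le2$. We work at one prime $\fP$ of $\Zb$ above $\fp$. The conjugate of $b$ is $\tilde b=\tilde z\tilde z'-R_{\tilde q}(\tilde t,\tilde t')$. So we need two classes, on each of which $b\in p\cO_p$ and $\tilde b\in p^2\cO_p$. The numbers $A,B,C$ are units at $\fP$, since they divide $\Phi(q)$. Fix a square root of $C$ in $\cO_p$.

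Put $\Theta=r_0U+r_1T$. Completing the square gives identities between normalized polynomials,
\begin{equation}\label{eq:square}
A^2Cz^2-\Theta^2=-4D_1D_2^2T^2,\qquad B^2C\tilde z^2-\tilde\Theta^2=-4D_2D_1^2\tilde T^2 .
\end{equation}
The polynomial $D_1$ has degree $4$ in each of $x$ and $y$, so it divides none of $A,B,C,z,\tilde z$. It is irreducible by Lemma \ref{lem:irr}, so it divides neither $\Theta$ nor $\tilde\Theta$. By \eqref{eq:square}, there is then exactly one sign $\epsilon_0$ such that $D_1$ divides $ABCz\tilde z-\epsilon_0\Theta\tilde\Theta$.

Now take a solution in $\cW(q)$ and its point in $\cO_p^7$. Let $\mathcal R$ be the completed local ring of affine $7$-space over $\cO_p$ at the reduction of this point. The value of $D_1$ at the point has valuation $1$. Hence $D_1$ does not lie in the square of the maximal ideal, and so it is a prime element of the regular local ring $\mathcal R$. By faithful flatness and Gauss's lemma, a polynomial divisible by $D_1$ in $\mathcal R$ is divisible by $D_1$ as a polynomial.

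Let $\sqrt C\in\mathcal R$ be the root that takes the chosen value at our point. By \eqref{eq:square}, and since $D_1\nmid\tilde\Theta$, there are signs $\epsilon_1,\epsilon_2$ with
$$A\sqrt C\,z\equiv\epsilon_1\Theta\bmod D_1,\qquad B\sqrt C\,\tilde z\equiv\epsilon_2\tilde\Theta\bmod D_1^2$$
in $\mathcal R$. Multiplying them shows that $\epsilon_1\epsilon_2=\epsilon_0$. We evaluate these congruences at the point and sort the solutions by $\epsilon_1$. We have
$$A^2C\,b(w,w')=A^2Czz'-\Theta\Theta'+4D_1D_2^2TT',$$
and the same identity with tildes. So two solutions with the same $\epsilon_1$ have $b\in p\cO_p$ and $\tilde b\in p^2\cO_p$.
\end{proof}

\begin{lemma}\label{lem:content}
Suppose that $p\nmid6d\,D(q_0)$ and $e=1$. If $p$ divides $\Phi(q_0)$ and splits in $F$, then $w_p(q)\le2p^2+O(p)$. Otherwise $w_p(q)=O(p)$.
\end{lemma}

\begin{proof}
Let $\fp\mid p$. We have $z^2=p^3R'(t)$, where $R'=R_{q/p}$ is unimodular at $\fp$, and $\ord_\fp\Delta=6$. If $t\equiv0\bmod\fp$, then $R'(t/p)\equiv0\bmod\fp$ by parity of valuations. Solutions for which $t/p$ lies on a common isotropic line modulo $\fp$ satisfy $\fp^6\mid b$. So the solutions with $t\equiv0$ lie in at most two cells.

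If $t\not\equiv0$, then $t$ spans an isotropic line modulo $\fp$. For a given line, choose coordinates in which $R'=t_1t_2$ and $t_2$ is a unit. Then $s=z/(p^2t_2)$ is integral, and
$$b(w,w')=-\tfrac12p^4t_2t_2'(s-s')^2 .$$
Each line therefore gives at most $\Nm\fp$ cells. It follows that the solutions with $t\equiv0$ at some prime above $p$ contribute $O(p)$ to $w_p(q)$.

For the other solutions, both $t$ and $\tilde t$ are nonzero modulo a fixed $\fP\mid p$. By Lemma \ref{lem:base} there is a unique $\ell$ with $T_\ell(t)\equiv\overline T_\ell(\tilde t)\equiv0$. This index determines the isotropic line at every $\fp\mid p$, so it contributes at most $p^2$. It satisfies $R'(c_\ell)\equiv0$. Hence $p\mid\Phi(q_0)$, and there are at most two such indices. Finally, let $\sigma$ be a Frobenius element at $\fP$. Applying $\sigma$ to $T_\ell(t)\equiv0$ shows that $\psi_0(\sigma)$ fixes $\ell$. So $\psi_0(\sigma)\in\langle g^2\rangle$, and $p$ splits in $F$.
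\end{proof}

\subsection{A sieve bound}

Identify $\cQ$ with $\Z^3$. Then $D$ is a squarefree quartic form, and by \eqref{eq:aniso} it has degree $4$ in each variable. The density of the condition $p^i\mid D(q)$ is therefore $O(1/p)$ for $i=1$, and $O(\min(p^{-2},p^{-i/4}))$ for $i\ge2$.

\begin{lemma}\label{lem:sieve}
There is $c_0>0$ with the following property. Let $C_0\geq1$ and $u\le X^{c_0}$. For each prime $p$, let $h_p$ be a function with $0\le h_p(q)\le(1+\ord_pD(q))^{C_0}$. For $p\nmid u$ and $p\,\|\,D(q)$, suppose that $h_p(q)\le\kappa_p(q\bmod p)$, where $0\le\kappa_p\le2^{C_0}$ and
$$\sum_{q\bmod p,\ p\mid D(q)}(\kappa_p(q)-1)\le C_0p .$$
Let $q\neq0$ run over one residue class modulo $u$, in a cube of side $X^{1/2}$ on which $\|q\|\ll X$. Then
$$\sum_q\prod_ph_p(q)\ll_{C_0,\eps}X^{3/2}u^{-3+\eps}.$$
\end{lemma}

\begin{proof}
Put $Z=X^{1/10}$. List the prime powers exactly dividing $D(q)$ in increasing order of the prime. Let $a$ be the longest initial product that is at most $Z$, and let $p'$ be the next prime, with $p'=\infty$ if there is none.

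If $p'<Z^{1/2}$ and $a\le Z^{1/2}$, then $D(q)$ is divisible by a proper prime power in $(Z^{1/2},Z]$. If $p'\le\log X$ and $a>Z^{1/2}$, then $a$ is one of $X^{o(1)}$ numbers. By the density bounds, these two cases cover a proportion $O(Z^{-1/16})$ of the cube. Since $\prod h_p\ll X^\eps$, they are negligible when $c_0$ is small.

In the remaining cases, either $p'\ge Z^{1/2}$ and we put $i=1$, or
$$a>Z^{1/2},\qquad Z^{1/(i+1)}\le p'<Z^{1/i},\qquad2\le i\le\log X/\log\log X .$$
The primes dividing $D(q)/a$ contribute $e^{O(i)}$ to the product. We fix $q$ modulo $\mathrm{lcm}(u,a)$, and apply an upper bound sieve to the condition that no prime $p<Z^{1/(i+1)}$ with $p\nmid ua$ divides $D(q)$. For $i\ge2$ we also insert the factor $(a/Z^{1/2})^\alpha\ge1$, where $\alpha=C_1i/\log Z=o(1)$. For $i=1$ we take $\alpha=0$.

The sum over $a$ and the residue classes is then bounded by an Euler product over $p\le Z^{1/i}$. By the hypothesis on $\kappa_p$, the factor at a sieved prime $p\nmid u$ is at most
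$$1+O\big(p^{-3/2}+(p^\alpha-1)/p\big).$$
These factors, and those with $p\ge Z^{1/(i+1)}$ and $p\nmid u$, have product $O_{C_1}(1)$. Within our class modulo $u$, the density of $p^l\mid D(q)$ is $\ll\min(1,p^{3\ord_pu-l/4})$. So the primes dividing $u$ contribute $O(u^\eps)$. The total for a given $i$ is
$$\ll_{C_1}X^{3/2}u^{-3+\eps}e^{O(i)-C_1i/2},$$
where the constant in $O(i)$ is independent of $C_1$. We take $C_1$ large and sum over $i$.
\end{proof}

We also need a simple case of Ekedahl's sieve \cite{Ek}. For $0<c<1$,
\begin{equation}\label{eq:ek}
\#\{\|q\|\le X:\ \gcd(\Phi(q),D(q))>X^c\}\ll X^{3-c/5}.
\end{equation}
Indeed, up to a constant factor the gcd divides the resultant of $\Phi$ and $D$ in the last variable. This is a nonzero form in the first two variables, and it vanishes for $O(X^2)$ vectors. Otherwise the first two variables leave $O(X^\eps)$ values $m$ for the gcd. For each of them, the congruence $m\mid D(q)$ leaves $O(X^\eps(1+Xm^{-1/4}))$ values for the last variable.

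\subsection{Proof of Theorem \ref{thm:torsion}}

It suffices to show that the right side of \eqref{eq:master} is $O(Q^3)$. Fix $\eta$ small in terms of $\delta$ and $c_0$.

First let $q_0$ be one of the finitely many primitive vectors with $\Phi(q_0)=0$. Let $\chi_F$ be the character of $F$. By Lemmas \ref{lem:general} and \ref{lem:content}, for $p\nmid6dD(q_0)$ we have
$$w_p\le(1+\chi_F(p))p^2+O(p)\quad(e=1),\qquad w_p\ll e^4p^{3e-\max(2,\delta e)}\quad(e\ge2).$$
The finitely many other primes have $w_p\ll(1+e)^4p^{(3-\delta)e}$. Since $1*\chi_F$ has bounded mean, it follows that $\sum_{r\le Y}\prod_pw_p(rq_0)\ll Y^3$. As $w_\infty\ll(Q/r)^{3-\eta}$ and $r\ll Q$, this $q_0$ contributes $O(Q^3)$.

For the remaining vectors, the bound for $w_\infty$ reduces us to proving
\begin{equation}\label{eq:goal}
\sum_{\substack{X\le\|q_0\|<2X\\ \Phi(q_0)\ne0}}\Big(\frac{X^4}{D(q_0)}\Big)^{\eta'}\sum_{r\ge1}r^{-3+\eta}\prod_pw_p(rq_0)\ll X^3 .
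\end{equation}
Indeed, the sum of $(Q/X)^{3-\eta}X^3$ over dyadic $X\ll Q$ is $O(Q^3)$.

For $e\ge1$, Lemmas \ref{lem:general} and \ref{lem:content} give $w_p\le(1+j)^4p^{(3-\eta)e}J_p(e,q_0)$, where $J_p$ is a constant multiple of $e^4p^{\eta e}$ times
$$\begin{cases}p^{-\max(2,\delta e)},&p\nmid\Phi(q_0)D(q_0),\\ p^{-\max(1,\delta e)},&p\mid\Phi(q_0)D(q_0),\ \mu=0,\\ p^{\eta'\mu-2\eta e},&\mu\ge1.\end{cases}$$
In the three cases $\sum_eJ_p$ is $O(p^{-3/2})$, $O(p^{-1/2})$ and $O(p^{\eta'\mu})$ respectively. Since $\Phi$ and $D$ are coprime, the cases have densities at most $1$, $O(1/p)$ and $O(\min(p^{-2},p^{-\mu/4}))$. Let $u$ be the product of $p^{\max(1,\mu)}$ over the primes $p\mid r$ in the last two cases.

Suppose that $u>X^{c_0}$. Then either $m>X^{c_0/2}$, or the primes of $r$ in the second case have product greater than $X^{c_0/2}$. For each $q_0$, the divisor bound shows that the summand of \eqref{eq:goal} is $O(X^{8\eta'+\eps})$. The first alternative saves $X^{c_0/10}$ by \eqref{eq:ek}. The second saves $X^{c_0/4}$ through the factors $p^{-1/2}$. So these terms contribute $O(X^3)$.

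Now suppose that $u\le X^{c_0}$. Fix $r$. For each $p\mid r$, fix the case and the value of $\mu$. Then fix $q_0$ modulo $u$. We apply Lemma \ref{lem:sieve}, with the following weights at the primes dividing $D(q_0)$.
\begin{itemize}
\item If $p\mid u$, the weight is $(1+j)^4$.
\item If $p\mid r$ and $p\nmid u$, then $p\nmid D(q_0)$ for the vectors being counted, so we may use the weight $1$.
\item If $p\nmid r$, the weight is our bound for $w_p(rq_0)$. When $p\nmid6d\,\Phi(q_0)$ we take $\kappa_p=1+\epsilon_p(rq_0)$, by Lemma \ref{lem:simple}.
\end{itemize}
In the last case the signs cancel on each line through the origin modulo $p$, and only $O(p)$ classes have $\Phi\equiv D\equiv0$. So the hypotheses hold uniformly in $r$. Summing over the classes, the cases and $r$, we find that each cube of side $X^{1/2}$ contributes
$$\ll X^{3/2}\prod_p\big(1+O(p^{-3/2+\eps})\big)\ll X^{3/2},$$
apart from the factor $(X^4/D(q_0))^{\eta'}$.

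The region $D(q_0)\le sX^4$ meets $O(X^{3/2}(s+X^{-1/2})^{1/4})$ of the cubes. Summing over dyadic $s$ with $X^{-4}\le s\ll1$ proves \eqref{eq:goal}. \qed

\section{The asymptotic formula}\label{sec:asymp}

We now deduce Theorem \ref{thm:main}. Implied constants may depend on $F$ and $\eps$.

\subsection{Cubic extensions with a given resolvent}

For $K\in\cK_F$, let $M_K$ be $\Z/3\Z$ with the nontrivial action of $\Gal(K/F)$. The group $H^1(F,M_K)$ is a vector space over $\F_9$, with a generator of $\Gal(K/\Q)$ acting as $\sqrt{-1}$. Its lines correspond to the Galois fields $E\supset K$ with group $G$.

A pair $\pm c\ne0$ corresponds to a cubic extension of $F$ with quadratic resolvent $K$. Its relative discriminant is $\mathfrak d_{K/F}\ff(c)^2$. The ideal $\ff(c)$ is determined locally, and its part prime to $3$ is the product of the primes at which $c$ ramifies. So the sextic field has discriminant $(d_Ff(K)\Nm\ff(c))^2$. Each sextic field arises from four classes $c$. With $Y=X^{1/2}/d_F$, we get
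\begin{equation}\label{eq:count}
4\,\cN_F(X)=\sum_{K\in\cK_F}\#\{0\ne c\in H^1(F,M_K):\ \Nm\ff(c)\le Y/f(K)\}.
\end{equation}

The Tate dual of $M_K$ is $M_{K'}$, where $K'\in\cK_F$ is the twist of $K$ by $k$. Note that $f(K')\asymp f(K)$. Neither module has invariants over $F$. The Poisson formula of \cite[Theorem 2.3]{AO} then says that the sum of a product of local functions over $H^1(F,M_K)$ equals the sum of its Fourier transform over $H^1(F,M_{K'})$. Here each local point has mass $1/\#H^0(F_v,M_K)$. We apply this to $\Nm\ff(c)^{-s}$ and recover a formula of Cohen and Morra \cite{CM}:
\begin{equation}\label{eq:poisson}
\sum_c\Nm\ff(c)^{-s}=\sum_{c'}P_{K,c'}(s)\prod_{\substack{\fp\nmid3\\ \fp\text{ split in }K'/F}}\Big(1+\frac{a_{c'}(\fp)}{\Nm\fp^s}\Big).
\end{equation}
The sum on the right is over the $1+8\,\#\cE(K')$ classes $c'$ that are unramified away from $3$. We have $a_{c'}(\fp)=2$ if $c'$ is trivial at $\fp$, and $a_{c'}(\fp)=-1$ otherwise. The factor $P_{K,c'}$ is a polynomial in $3^{-s}$ with absolutely bounded degree and coefficients. The polynomial $P_{K,0}$ is nonzero, has nonnegative coefficients, and depends only on the completions of $K$ at $3$ and $\infty$.

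Let $S_{K,c'}(M)$ be the sum of the first $M$ coefficients of the term indexed by $c'$. Comparison with $\zeta_F(s)^2$ gives
\begin{equation}\label{eq:trivial}
S_{K,c'}(M)\ll M\log2M .
\end{equation}
Let $\varrho_{K,c'}$ be the residue of this term at $s=1$.

\begin{lemma}\label{lem:cancel}
We have $\varrho_{K,c'}=0$ for $c'\ne0$. There are $A_0,\kappa>0$ such that, for $f(K)\le N$,
$$S_{K,c'}(M)=\varrho_{K,c'}M+O(M^{1-\kappa})$$
whenever $M\ge N^{A_0}$. Apart from $O(N^{1/2})$ pairs $(K,c')$, this holds for all $M\ge\exp((\log N)^\eps)$.
\end{lemma}

\begin{proof}
If $c'=0$, let $\pi$ be the quadratic character of $K'/F$. Otherwise let $\pi$ be the cuspidal representation of $\mathrm{GL}_2$ over $F$ induced from the cubic character $c'$ of $K'$. Its analytic conductor is $N^{O(1)}$, and it determines $(K,\pm c')$. The term of \eqref{eq:poisson} is $L(s,\pi)$, multiplied by $\zeta_F(s)$ if $c'=0$, and by a factor that is holomorphic for $\Re s\ge3/4$. That factor is $\ll\prod_{p\mid f(K)}(1+p^{-\Re s})^{O(1)}$ there. The first two claims follow from Perron's formula and the convexity bound.

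Thorner and Zaman \cite[Theorem 1.2]{TZ} bound the zeros of the cuspidal $L$-functions on $\mathrm{GL}_l$ over $F$ with analytic conductor at most $Q$. In total there are $O((QT^2)^{10^7l^4(1-\sigma)})$ zeros with $\Re s>\sigma$ and $|\Im s|\le T$. So there is $\delta_1>0$ such that, with $O(N^{1/2})$ exceptions, our $L(s,\pi)$ have no zero with $\Re s>1-\delta_1$ and $|\Im s|\le N+2$.

For such $\pi$, the Borel--Carath\'eodory theorem and the three circles theorem give
$$\log L(s,\pi)\ll(\log N)^{\eps/2}\qquad(\Re s\ge1-\delta_2,\ |\Im s|\le N),$$
where $\delta_2>0$ is small in terms of $\delta_1$ and $\eps$. The product over $p\mid f(K)$ is also $\exp(O((\log N)^{\eps/2}))$ in this region. For $\exp((\log N)^\eps)\le M\le N^{A_0}$, these bounds are $M^{o(1)}$. We conclude by Perron's formula, truncated at a small power of $M$.
\end{proof}

\begin{lemma}\label{lem:mean}
There are $c_1,\kappa'>0$ such that $\sum_{f(K)\le N}\varrho_{K,0}=c_1N+O(N^{1-\kappa'})$.
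\end{lemma}

\begin{proof}
Take $M=N^{1/10}$. By \eqref{eq:trivial} and Lemma \ref{lem:cancel}, we always have $\varrho_{K,0}\ll\log N$. Hence we may replace $\varrho_{K,0}$ by $S_{K,0}(M)/M$, with a power-saving error.

Fix $\psi_0$, the sign of $n$, and the class of $n$ modulo $24d$. The $m$-th coefficient of the term $c'=0$ is then periodic in $n$ modulo $m$. Counting squarefree integers in progressions, its sum over $f(K)\le N$ is $\beta(m)N+O(m^2N^{1/2})$, for some $\beta(m)\ge0$. By the Chinese remainder theorem, $\sum\beta(m)m^{-s}$ has an Euler product. A prime of $F$ of degree one above $p\nmid6d$ splits in $K'$ for a proportion $p/(2p+2)$ of the $n$. So this series is $\zeta_F(s)$ times a product that converges absolutely for $\Re s>1/2$ and is positive at $s=1$. Therefore $M^{-1}\sum_{m\le M}\beta(m)$ equals a positive constant plus $O(M^{-1/4})$. The lemma follows.
\end{proof}

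\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:count} and \eqref{eq:poisson},
$$4\,\cN_F(X)=\sum_{f(K)\le Y}\sum_{c'}S_{K,c'}\big(Y/f(K)\big)+O(Y).$$
We split into ranges $N/2<f(K)\le N$ and put $M=Y/N$. By Theorem \ref{thm:torsion}, each range contains $O(N)$ pairs $(K,c')$.

By \eqref{eq:trivial}, the ranges with $M<\exp((\log Y)^\eps)$ contribute $O(Y(\log Y)^{2\eps})$. In the other ranges we use Lemma \ref{lem:cancel}. The error terms total $O(YM^{-\kappa})$ in each range. Exceptional pairs matter only when $N\ge Y^{1/(A_0+1)}$, and they contribute $O(YN^{-1/2}\log Y)$. By Lemma \ref{lem:mean} and partial summation, the main terms add up to
$$c_1Y\log Y+O\big(Y(\log Y)^\eps\big).$$
This proves the theorem, with $c_F=c_1/(8d_F)$. \qed

\section{Varying the quadratic subfield}\label{sec:vary}

The lower bound in Theorem \ref{thm:all} follows from Theorem \ref{thm:main} with $F=\Q(\sqrt5)$. For the upper bound we need an estimate that is uniform in $F$. In this section implied constants depend only on $\eps$.

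\begin{prop}\label{prop:uniform}
For every $\psi_0$, we have $\sum_{N\le|n|<2N}\#\cE(K)\ll(dN)^\eps d^2N$.
\end{prop}

\begin{proof}
Proposition \ref{prop:param} gives $\|q\|\ll d^{4/3}N^{1/3}$ and $\|t\|\ll dN^{1/2}$. By Lemma \ref{lem:syz} and part (iii) of that proposition,
$$2A+2B+C\in d\Z,\qquad C-A-B\in\tfrac12\sqrt{d_F}\,\Z,\qquad A-B\in\tfrac16\sqrt{-3d_F}\,\Z .$$
So there are $O(d^2N)$ vectors $q$. Write $q=rq_0$ with $q_0$ primitive, and let $r'$ be the part of $r$ prime to $6d$. Replacing $(q,z)$ by $(q/s^2,z/s^3)$ changes neither $[q]$ nor $t$. So we may assume that $r'$ is squarefree.

We apply Lemma \ref{lem:cells} with the trivial bound for $\gamma$, and with $\tau_0=1$ at the finite places. We choose the $\beta_v$ as follows.
\begin{itemize}
\item For $v\mid6d$ take $\beta_v=\|q\|_v^{-3}$, so that $\Xi=1$.
\item For $v\mid p\mid r'$ take $\beta_v=|p|_v^{-2}$. Then $\Xi=|p|_v^{-1/2}$, which rounds down to $1$.
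\item At the other finite places take $\beta_v=1$, so that $\Xi=1$. One cell suffices if $v\nmid D(q)$.
\item At infinity choose $\beta_\infty$ so that $\prod_v\beta_v=1/2$.
\end{itemize}
The finite places together require $O((dN)^\eps)$ cells. Put $\htt(q)=\prod_v\|q\|_v^{1/2}$. At infinity we have $\Xi\ll d^2N/(r'\htt(q)^3)$. So the number of points $[t]$ for a given $q$ is
$$\ll(dN)^\eps\Big(1+\frac{d^2N}{r'\htt(q_0)^3}\Big).$$

The sum of $1/r'$ over the possible $r$ is $O((dN)^\eps)$. It remains to prove the same bound for $\sum\htt(q_0)^{-3}$. For primitive $q_0$, the collection of norms $\|q_0\|_v$ at the finite places takes $O(d^\eps)$ values. The vectors of $\cQ$ whose norms are at most a given collection form a lattice. By the product formula, its nonzero vectors have length $\gg\prod_{v\nmid\infty}\|q_0\|_v^{-1/2}$. A packing argument now shows that $O(d^\eps h^3)$ primitive vectors have $\htt(q_0)\le h$. We sum over dyadic $h$ and apply Proposition \ref{prop:param}(iv).
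\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The bound $S_{K,c'}(M)\ll M^{1+\eps}$ is uniform in $F$. So \eqref{eq:count} and \eqref{eq:poisson}, with $K$ and $K'$ exchanged, give
$$\cN(X)\ll X^{1/2+\eps}\sum_{d^2|n|\ll X^{1/2}}\ \sum_{\psi_0}\frac{1+\#\cE(K)}{d^2|n|}.$$
Write $h_K$ and $h_F$ for the class numbers. Class field theory gives $1+\#\cE(K)\ll h_K/h_F$. The regulator of $K$ is at least a constant times that of $F$, so the class number formula gives $h_K/h_F\ll f(K)^{1+\eps}$.

We combine this with Proposition \ref{prop:uniform}. The range $d\asymp d_0$, $|n|\asymp N$ contributes
$$\ll X^{1/2+\eps}\,\frac{d_0\min(d_0^2N,\ d_0N^2)}{d_0^2N}=X^{1/2+\eps}\min(d_0,N).$$
Since $d_0^2N\ll X^{1/2}$, we have $\min(d_0,N)\ll X^{1/6}$.
\end{proof}

\begin{remark}\label{rem:gap}
The same calculation would give $\cN(X)\ll X^{1/2+\eps}$ if the factor $d^2$ in Proposition \ref{prop:uniform} could be replaced by $d$. The loss occurs because the gap principle allows one point on each of $d^2N$ conics, whereas for large $d$ most of them should have no relevant point.
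\end{remark}

\end{document}
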